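\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dw}{d_{\Z_2\wr G}}

\title{Lamplighter walks on fractals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the on-diagonal heat kernel estimates and the laws of the iterated logarithm that Kumagai and Nakamura obtained for the lamplighter walk over a graph with sub-Gaussian heat kernel estimates.
\end{abstract}

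\begin{flushleft}
\textbf{Key words:} lamplighter walk; range; sub-Gaussian estimates; law of the iterated logarithm\\
\textbf{MSC2020:} 60J10; 60J35; 60F15
\end{flushleft}

\section{Introduction}

Place a lamp at every vertex of an infinite graph $G$, and let a random walker on $G$ reset, by a fair coin, each lamp that it leaves or reaches. The lamps and the walker together form a Markov chain $\{Y_n\}$ on the wreath product $\Z_2\wr G$, the switch-walk-switch walk. For $G=\Z^d$ its return probability decays like $\exp(-n^{d/(d+2)})$, up to constants in the exponent (see Pittet and Saloff-Coste \cite{PS}). For $G=\Z$, Revelle \cite{Rev} proved laws of the iterated logarithm (LILs) for its distance from the starting point.

Kumagai and Nakamura \cite{KN} extended both results to graphs with volume exponent $d_f$ and sub-Gaussian heat kernel estimates with walk dimension $d_w$. The Sierpinski gasket and carpet graphs are examples. With $\alpha=d_f/d_w$, they showed that the return probability decays like $\exp(-n^{\alpha/(1+\alpha)})$. They also showed that the distance oscillates between the orders
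\[
 n^{\alpha}(\log\log n)^{-\alpha}\qquad\text{and}\qquad n^{\alpha}(\log\log n)^{1-\alpha}
\]
if $\alpha<1$, and grows linearly if $\alpha>1$.

Their proof reduces everything to the number $R_n$ of vertices visited in $G$ by time $n$, and then uses three substantial results on $R_n$. The first is Gibson's theorem \cite{Gib}, proved by coarse graining, which extends the Donsker--Varadhan estimate \cite{DV} for $E[e^{-\nu R_n}]$ to these graphs. The second is a pair of LILs for $R_n$, deduced from LILs for the maximal local time as in \cite{BK,KKW}. This step needs resistance estimates \cite{BCK}, a concentration inequality for local times and a discrete Garsia lemma \cite{Cro}. The third is a strengthening of Okamura's bounds \cite{Oka14} for transient graphs satisfying a uniform resistance condition.

\medskip
\noindent{\bf (Question)} Can the results of \cite{KN} be read off directly from the heat kernel bounds on $G$?
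\medskip

We show that they can. The three results above are replaced by the following arguments.
\begin{itemize}
\item[(1)] Look at the walk only at the times $t,2t,\dots,2kt$. If its range is at most $k$, half of these positions must repeat earlier ones, and each repetition has probability $O(kt^{-\alpha})$. This gives the upper bound of Donsker--Varadhan order (Lemma \ref{lem:repeat}).
\item[(2)] If $\alpha<1$, two first moment bounds show that a piece of the walk of duration $t$ visits about $t^\alpha$ vertices. Joining $k$ pieces shows that $R_{kt}$ is of order $t^\alpha$, or of order $kt^\alpha$, at a cost exponential in $k$ (Propositions \ref{prop:chain} and \ref{prop:tails}). The LILs are the case $k\asymp\log\log n$.
\item[(3)] If $\alpha>1$, one variance estimate shows that a positive fraction of all times are last visits (Proposition \ref{prop:transient}).
\end{itemize}
Apart from the Markov property and elementary inequalities, we quote only Hoeffding's bound for the binomial law and L\'evy's form of the Borel--Cantelli lemma.

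Several ingredients are borrowed. The reduction to the range follows \cite{KN}. The spanning tree in Proposition \ref{prop:dist} is a suggestion of P.~Mathieu recorded in \cite[Remark 5.4]{KN}. The lower bound on the return probability by confinement and the Cauchy--Schwarz inequality is the standard one, also used in \cite{KN}. A chain of balls leading to infinity appears in the study of local times in \cite[Section 4]{KKW}; we use such a chain for the range itself. The self-intersection bound and the subadditivity argument for the range are classical devices (see \cite{Chen}). Counting last visits goes back to Dvoretzky and Erd\H{o}s \cite{DE}, and its truncated form is used on graphs in \cite{Oka14,KN,Oka26}. We know no reference for argument (1), although it is simple enough to have been noticed before.

Section \ref{sec:frame} fixes the setting and states the two theorems. Section \ref{sec:conseq} contains the tail estimates for the walk on $G$. The heat kernel theorem is proved in section \ref{sec:HK} and the LILs in section \ref{sec:LIL}.

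\begin{notation}
The letters $c,C$ stand for positive finite non-random constants, which may change from line to line and never depend on vertices or times. We write $a\asymp b$ when $ca\le b\le Ca$, and $\sharp A$ for the cardinality of $A$.
\end{notation}

\section{Setting and main results}\label{sec:frame}

\subsection{Setting}

Let $G$ be an infinite, connected, locally finite graph, with vertex set $V(G)$, graph distance $d$ and balls $B(x,r)=\{y: d(x,y)\le r\}$. Give the edges symmetric weights $\mu_{xy}>0$. Put $m(x)=\sum_{y\sim x}\mu_{xy}$ and $V(x,r)=m(B(x,r))$. Let $\{X_n\}$ be the Markov chain with transition probabilities $p(x,y)=\mu_{xy}/m(x)$ for $y\sim x$, and let $\{\F_n\}$ be its filtration. We write
\[
 p_n(x,y)=P_x(X_n=y),\qquad X[a,b]=\{X_a,\dots,X_b\},\qquad R_n=\sharp X[0,n].
\]

\begin{assumption}
Each statement below uses some of the following conditions.
\begin{itemize}
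\item[(V)] For some $d_f>0$, we have $V(x,r)\asymp (r\vee1)^{d_f}$ for all $x$ and $r\ge0$.
\item[(D)] For some $d_s>0$, we have $p_n(x,y)/m(y)\le Cn^{-d_s/2}$ for all $x,y$ and $n\ge1$.
\item[(SG)] For some $d_w>1$, and all $x,y$ and $n\ge1$,
\begin{align}
 \frac{p_n(x,y)}{m(y)}&\le\frac{C}{V(x,n^{1/d_w})}
 \exp\Big(-c\Big(\frac{d(x,y)^{d_w}}{n}\Big)^{\frac1{d_w-1}}\Big),\label{eq:UE}\\
 \frac{p_n(x,y)+p_{n+1}(x,y)}{m(y)}&\ge\frac{c}{V(x,n^{1/d_w})}
 \exp\Big(-C\Big(\frac{d(x,y)^{d_w}}{n}\Big)^{\frac1{d_w-1}}\Big),\label{eq:LE}
\end{align}
where \eqref{eq:LE} is required only if $d(x,y)\le n$.
\end{itemize}
\end{assumption}

Conditions (V) and (SG) give (D) with $d_s=2d_f/d_w$, and under (SG) we always take this value. Throughout, $\alpha=d_s/2$. By (V) we have $m(x)\asymp1$, so $\sharp B(x,r)\asymp r^{d_f}$ for $r\ge1$. Hence, under (V) and (D), there is a constant $C_0$ with
\begin{equation}\label{eq:diag}
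 p_n(x,y)\le C_0n^{-\alpha}\qquad\text{for all }x,y\in V(G),\ n\ge1.
\end{equation}

\begin{definition}
The vertices of $\Z_2\wr G$ are the pairs $\bm x=(f,x)$, where $x\in V(G)$ and $f:V(G)\to\{0,1\}$ has finite support. An edge either moves $x$ to a neighbor and keeps $f$, or keeps $x$ and changes the single value $f(x)$. The graph distance is denoted by $\dw$.
\end{definition}

In one step of the lamplighter walk $Y_n=(\eta_n,X_n)$, the lamp at $X_n$ is replaced by a fair bit, the walker moves according to $p$, and the lamp at $X_{n+1}$ is replaced by a fair bit. All these bits are independent of each other and of $X$. The chain is reversible for the measure $m(f,x)=m(x)$, and we write $p_n(\bm x,\bm y)=P_{\bm x}(Y_n=\bm y)$. By construction, for $n\ge1$,
\begin{equation}\label{eq:lamps}
\begin{gathered}
 \text{given $X$, the bits $\eta_n(v)$, $v\in X[0,n]$, are independent and fair,}\\
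 \text{and $\eta_n=\eta_0$ outside $X[0,n]$.}
\end{gathered}
\end{equation}

\subsection{Main results}

The following are Theorems 2.3 and 2.4 of \cite{KN}.

\begin{theorem}\label{thm:HK}
Assume (V) and (SG). For all $\bm x\in V(\Z_2\wr G)$ and $n\ge1$,
\[
 c\exp\big(-Cn^{\frac{d_f}{d_f+d_w}}\big)\le\frac{p_{2n}(\bm x,\bm x)}{m(\bm x)}
 \le C\exp\big(-cn^{\frac{d_f}{d_f+d_w}}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:LIL}
(I) Assume (V), (SG) and $d_s/2<1$. For every $\bm x$, $P_{\bm x}$-almost surely,
\begin{align*}
 c&\le\limsup_{n\to\infty}\frac{\dw(Y_0,Y_n)}{n^{d_s/2}(\log\log n)^{1-d_s/2}}\le C,\\
 c&\le\liminf_{n\to\infty}\frac{\dw(Y_0,Y_n)}{n^{d_s/2}(\log\log n)^{-d_s/2}}\le C.
\end{align*}
(II) Assume (V), (D) and $d_s/2>1$. For every $\bm x$, $P_{\bm x}$-almost surely,
\[
 c\le\liminf_{n\to\infty}\frac{\dw(Y_0,Y_n)}{n}\le\limsup_{n\to\infty}\frac{\dw(Y_0,Y_n)}{n}\le C.
\]
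\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(1)] In \cite{KN} it is also assumed that $p(x,y)\ge p_0>0$ on all edges. We do not need this.
\item[(2)] The proofs of the upper bound in Theorem \ref{thm:HK} and of Theorem \ref{thm:LIL}(II) use only \eqref{eq:diag} and $m\asymp1$.
\item[(3)] Along the way, \cite{KN} obtains LILs for local times and shows that the upper and lower limits for $R_n$ are almost surely constant. These facts are not part of the two theorems, and we neither use nor reprove them. For the case $d_s=2$, which Theorem \ref{thm:LIL} leaves out, see \cite{Oka19}.
\end{enumerate}
\end{remark}

\section{Consequences of the heat kernel bounds}\label{sec:conseq}

The first lemma takes the place of Gibson's theorem.

\begin{lemma}\label{lem:repeat}
Assume \eqref{eq:diag} and fix $\nu>0$. For all $x$ and $n\ge1$,
\[
 E_x[e^{-\nu R_n}]\le C\exp\big(-cn^{\alpha/(1+\alpha)}\big).
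\]
\end{lemma}

\begin{proof}
Let $t=\lfloor n^{1/(1+\alpha)}\rfloor$ and $k=\lfloor\varepsilon t^\alpha\rfloor$, where $\varepsilon=\min\{1/2,\,1/(8eC_0)\}$. Then $2kt\le n$. We may assume that $n$ is large, so that $k\ge cn^{\alpha/(1+\alpha)}$.

Call $i\in\{1,\dots,2k\}$ a \emph{repeat} if $X_{it}\in\{X_0,X_t,\dots,X_{(i-1)t}\}$. By \eqref{eq:diag}, this has conditional probability at most $2kC_0t^{-\alpha}\le1/(4e)$ given $\F_{(i-1)t}$. So any $k$ prescribed indices are all repeats with probability at most $(4e)^{-k}$. If $R_n\le k$, there are at least $k$ repeats. Therefore
\[
 P_x(R_n\le k)\le\binom{2k}{k}(4e)^{-k}\le e^{-k},
\]
and $E_x[e^{-\nu R_n}]\le e^{-k}+e^{-\nu k}$.
\end{proof}

For the rest of this section we assume (V) and (SG). To an integer $t\ge1$ we attach the length
\[
 r=\lceil t^{1/d_w}\rceil,\qquad\text{so that } r^{d_f}\asymp t^\alpha.
\]
Since $d_w>1$, we can fix an integer $t_0$ such that $3r\le t-1$ whenever $t\ge t_0$. The next lemma describes one piece of the walk of duration $t$.

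\begin{lemma}\label{lem:piece}
For all $y,z\in V(G)$, $t\ge t_0$ and $K\ge1$:
\begin{enumerate}
\item[(a)] $P_y\big(X[0,t]\not\subset B(y,Kr)\big)\le C/K$;
\item[(b)] $P_y(R_t<t^\alpha/K)\le C/K$, provided $\alpha<1$;
\item[(c)] $P_y(X_t\in B(z,r))\ge c$, provided $d(y,z)\le2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Summing \eqref{eq:UE} over annuli of width $n^{1/d_w}$ gives, for all $x$ and $n\ge1$,
\[
 E_x[d(x,X_n)]\le Cn^{1/d_w}\sum_{i\ge0}(i+1)^{d_f+1}e^{-ci^{d_w/(d_w-1)}}\le Cn^{1/d_w}.
\]
Let $\sigma$ be the exit time from $B(y,Kr)$. On $\{\sigma\le t\}$ we have $Kr\le d(y,X_t)+d(X_\sigma,X_t)$. Taking expectations and using the strong Markov property at $\sigma$, we get $Kr\,P_y(\sigma\le t)\le Cr$.

(b) Let $I$ be the number of pairs $(i,j)\in\{0,\dots,t\}^2$ with $X_i=X_j$. This is the sum of the squares of the numbers of visits to the vertices of $X[0,t]$, so $t^2\le R_tI$ by the Cauchy--Schwarz inequality. By \eqref{eq:diag},
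\[
 E_y[I]\le2(t+1)\Big(1+C_0\sum_{h=1}^th^{-\alpha}\Big)\le Ct^{2-\alpha}.
\]
Since $R_t<t^\alpha/K$ forces $I>Kt^{2-\alpha}$, Markov's inequality gives the claim.

(c) If $X_{t-1}$ or $X_t$ lies in $B(z,r-1)$, then $X_t\in B(z,r)$. Hence
\[
 2P_y(X_t\in B(z,r))\ge\sum_{w\in B(z,r-1)}\big(p_{t-1}(y,w)+p_t(y,w)\big).
\]
The sum has at least $cr^{d_f}$ terms. Each is at least $cr^{-d_f}$ by \eqref{eq:LE}, because $d(y,w)\le3r\le t-1$ and $r^{d_w}\le C(t-1)$.
\end{proof}

We now join $k$ pieces $W_i=X[(i-1)t,it]$, $1\le i\le k$. One construction gives both of the lower bounds that we need.

\begin{proposition}\label{prop:chain}
There is a constant $L>0$ such that for all $x$ and all integers $k\ge1$, $t\ge t_0$,
\begin{align}
 P_x\big(X[0,kt]\subset B(x,Cr)\big)&\ge e^{-Lk},\label{eq:stay}\\
 P_x(R_{kt}\ge ckt^\alpha)&\ge e^{-Lk}\qquad\text{if }\alpha<1.\label{eq:go}
\end{align}
\end{proposition}

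\begin{proof}
Take vertices $z_0=x,z_1,\dots,z_k$ with $d(z_{i-1},z_i)\le r$. Say that the $i$th piece is \emph{good} if
\[
 X_{it}\in B(z_i,r),\qquad W_i\subset B(z_{i-1},(K+1)r),
\]
and, in the case $\alpha<1$, also $\sharp W_i\ge t^\alpha/K$. On $\{X_{(i-1)t}\in B(z_{i-1},r)\}$, Lemma \ref{lem:piece} shows that the $i$th piece is good with conditional probability at least $c-2C/K$ given $\F_{(i-1)t}$. Fix an integer $K$ for which this number is positive, and call the number $e^{-L}$. Then all $k$ pieces are good with probability at least $e^{-Lk}$.

Choosing $z_i=x$ for every $i$ gives \eqref{eq:stay}. For \eqref{eq:go}, choose the $z_i$ along a geodesic, with $d(x,z_i)=ir$. This is possible because $G$ has infinite diameter. If all pieces are good, every $v\in W_i$ satisfies $|d(x,v)-(i-1)r|\le(K+1)r$. So no vertex lies in more than $2K+3$ of the sets $W_i$, and $R_{kt}\ge kt^\alpha/(K(2K+3))$.
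\end{proof}

The matching upper bounds are as follows.

\begin{proposition}\label{prop:tails}
Suppose $\alpha<1$. For all $x$ and all integers $k\ge1$, $t\ge t_0$,
\[
 P_x(R_{kt}<ct^\alpha)\le e^{-k},\qquad P_x(R_{kt}>Ckt^\alpha)\le e^{-k}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:piece}(b), choose $c$ with $P_y(R_t<ct^\alpha)\le e^{-1}$ for all $y$. If $R_{kt}<ct^\alpha$, then $\sharp W_i<ct^\alpha$ for every $i$. The first bound follows from the Markov property.

By Lemma \ref{lem:piece}(a) and (V), there is an integer $b\le Ct^\alpha$ with $P_y(R_t\ge b)\le1/8$ for all $y$. Let $T_0=0$, and let $T_j$ be the first time $n\ge T_{j-1}$ with $\sharp X[T_{j-1},n]=b$. These times are almost surely finite, since $R_n\to\infty$ by Lemma \ref{lem:repeat}. For every $y$,
\[
 E_y[e^{-T_1/t}]\le P_y(T_1\le t)+e^{-1}\le\tfrac18+e^{-1}<\tfrac12.
\]
Thus $E_x[e^{-T_j/t}]\le2^{-j}$ by the strong Markov property. Since $R_{T_j}\le jb$,
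\[
 P_x(R_{kt}>3kb)\le P_x(T_{3k}\le kt)\le e^k2^{-3k}\le e^{-k}.\qedhere
\]
\end{proof}

\section{The on-diagonal heat kernel}\label{sec:HK}

Put $\gamma=\alpha/(1+\alpha)=d_f/(d_f+d_w)$, and fix $\bm x=(\eta_0,x)$ and $n\ge1$.

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:HK}]
Take $t=\lceil n^{1-\gamma}\rceil\vee t_0$ and $k=\lceil n/t\rceil$. Then $kt\ge n$, and both $k$ and $t^\alpha$ are at most $Cn^\gamma$. Let $B$ be the ball in \eqref{eq:stay}, so that $\sharp B\le Ct^\alpha$. Let $A$ be the set of all $(f,y)$ with $y\in B$ and $f=\eta_0$ outside $B$. Then
\[
 m(A)=m(B)\,2^{\sharp B}\le e^{Cn^\gamma},\qquad P_{\bm x}(Y_n\in A)\ge e^{-Lk}\ge e^{-Cn^\gamma}.
\]
Reversibility and the Cauchy--Schwarz inequality give
\[
 \frac{p_{2n}(\bm x,\bm x)}{m(\bm x)}=\sum_{\bm y}\frac{p_n(\bm x,\bm y)^2}{m(\bm y)}
 \ge\frac{P_{\bm x}(Y_n\in A)^2}{m(A)}\ge e^{-Cn^\gamma}.\qedhere
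\]
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm:HK}]
By \eqref{eq:lamps} and Lemma \ref{lem:repeat},
\[
 p_{2n}(\bm x,\bm x)\le P_{\bm x}(\eta_{2n}=\eta_0)=E_x[2^{-R_{2n}}]\le Ce^{-cn^\gamma}.
\]
Now divide by $m(\bm x)\asymp1$.
\end{proof}

\section{The laws of the iterated logarithm}\label{sec:LIL}

We first show that the distance on $\Z_2\wr G$ is eventually comparable to $R_n$. It then suffices to prove Theorem \ref{thm:LIL} with $R_n$ in place of the distance, which we do in subsections \ref{sub:rec} and \ref{sub:trans}.

\subsection{Distance and range}

\begin{proposition}\label{prop:dist}
Assume \eqref{eq:diag}. For every $\bm x$, $P_{\bm x}$-almost surely,
\[
 \tfrac14R_n\le\dw(Y_0,Y_n)\le4R_n\qquad\text{for all large }n.
\]
\end{proposition}

\begin{proof}
The set $X[0,n]$ is connected, so it has a spanning tree. Starting at $X_0$, go around this tree in $2(R_n-1)$ steps, switching once each lamp at which $\eta_n$ and $\eta_0$ differ. Then walk to $X_n$ in at most $R_n-1$ steps. This path from $Y_0$ to $Y_n$ has length at most $4R_n$.

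Conversely, the distance is at least $S_n=\sharp\{v:\eta_n(v)\ne\eta_0(v)\}$. By \eqref{eq:lamps}, given $X$, the variable $S_n$ is binomial with parameters $R_n$ and $1/2$. Hoeffding's inequality \cite{Hoe} states that a binomial variable with parameters $N$ and $1/2$ is at most $N/2-u$ with probability at most $e^{-2u^2/N}$, for $u\ge0$. Hence
\[
 P_{\bm x}(S_n\le R_n/4)\le E_x[e^{-R_n/8}].
\]
This is summable by Lemma \ref{lem:repeat}, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LIL}(I)}\label{sub:rec}

Put $\phi(n)=(n/\log\log n)^\alpha$ and $\psi(n)=\phi(n)\log\log n$. These are the two normalizations in the theorem. Observe that
\begin{equation}\label{eq:scales}
 n\asymp kt\ \text{ and }\ k\asymp\log\log n
 \quad\Longrightarrow\quad t^\alpha\asymp\phi(n)\ \text{ and }\ kt^\alpha\asymp\psi(n).
\end{equation}

\begin{proposition}\label{prop:rec}
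Assume (V), (SG) and $\alpha<1$. For every $x$, $P_x$-almost surely:
\begin{enumerate}
\item[(i)] $c\,\phi(n)\le R_n\le C\psi(n)$ for all large $n$;
\item[(ii)] $R_n\ge c\,\psi(n)$ for infinitely many $n$, and $R_n\le C\phi(n)$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For large $j$, take $t_j=2^j$, $k_j=\lceil2\log j\rceil$ and $n_j=k_jt_j$. Since $\sum_je^{-k_j}<\infty$, Proposition \ref{prop:tails} and the Borel--Cantelli lemma give
\[
 ct_j^\alpha\le R_{n_j}\le Ck_jt_j^\alpha\qquad\text{for all large }j.
\]
We have $k_j\asymp\log\log n_j$ and $n_{j+1}/n_j\to2$. So (i) follows from \eqref{eq:scales} and the monotonicity of $R_n$.

(ii) This time take, with $L$ as in Proposition \ref{prop:chain},
\[
 t_j=j^j,\qquad k_j=\lfloor L^{-1}\log j\rfloor,\qquad n_j=\sum_{i=1}^jk_it_i.
\]
Since $\sum_{i<j}i^i\le2j^{j-1}$, we have $n_{j-1}\le2k_jt_j/j\le2n_j/j$. Thus $n_j\asymp k_jt_j$ and $k_j\asymp\log j\asymp\log\log n_j$ for large $j$.

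Let $D_j=\sharp X[n_{j-1},n_j]$. By Proposition \ref{prop:chain}, (V) and \eqref{eq:scales}, for large $j$ each of the events
\[
 \{D_j\ge c\,\psi(n_j)\},\qquad\{D_j\le C\phi(n_j)\}
\]
has conditional probability at least $e^{-Lk_j}\ge1/j$ given $\F_{n_{j-1}}$. L\'evy's form of the Borel--Cantelli lemma \cite[Section 12.15]{Wil} states that events $A_j$ adapted to a filtration $\{\mathcal G_j\}$ occur infinitely often almost surely on $\{\sum_jP(A_j\mid\mathcal G_{j-1})=\infty\}$. So each of our two events occurs for infinitely many $j$.

Finally, $D_j\le R_{n_j}\le D_j+R_{n_{j-1}}$, and by (i), for large $j$,
\[
 R_{n_{j-1}}\le C\psi(n_{j-1})\le Cj^{-\alpha}\psi(n_j)\le Cj^{-\alpha}(\log j)\,\phi(n_j)=o(\phi(n_j)).
\]
This proves (ii).
\end{proof}

Propositions \ref{prop:dist} and \ref{prop:rec} give all four inequalities of Theorem \ref{thm:LIL}(I).

\subsection{Proof of Theorem \ref{thm:LIL}(II)}\label{sub:trans}

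Suppose that \eqref{eq:diag} holds with $\alpha>1$. The number of visits to the starting point is geometric, so
\[
 q:=\inf_yP_y(X_h\ne y\text{ for all }h\ge1)=\inf_y\Big(\sum_{h\ge0}p_h(y,y)\Big)^{-1}>0.
\]

\begin{proposition}\label{prop:transient}
For every $x$, $P_x$-almost surely, $\liminf_{n\to\infty}R_n/n\ge q/4$.
\end{proposition}

\begin{proof}
Fix an integer $\ell\ge1$ and let $n=\ell^2$. Let $\xi_i$ be the indicator of $\{X_i\notin X[i+1,i+\ell]\}$. Let $Z$ be the number of pairs $(i,h)$ with $0\le i<n$, $h>\ell$ and $X_{i+h}=X_i$. By \eqref{eq:diag}, $E_x[Z]\le Cn\ell^{1-\alpha}$.

At least $\sum_{i<n}\xi_i-Z$ of the times $i<n$ are last visits to $X_i$, and different last visits belong to different vertices. Also $E_x[\xi_i\mid\F_i]\ge q$. With $\zeta_i=\xi_i-E_x[\xi_i\mid\F_i]$, we therefore have
\[
 R_n\ge qn-\Big|\sum_{i<n}\zeta_i\Big|-Z.
\]
Now $|\zeta_i|\le1$, and $E_x[\zeta_i\zeta_j]=0$ for $j\ge i+\ell$, because $\zeta_i$ is then $\F_j$-measurable. So $\sum_{i<n}\zeta_i$ has second moment at most $2n\ell$, and
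\[
 E_x\big[(q-R_n/n)^+\big]\le\sqrt{2/\ell}+C\ell^{1-\alpha}.
\]
The right side is summable along $\ell=2^j$. Hence $\liminf_jR_{4^j}/4^j\ge q$ almost surely, and the claim follows from the monotonicity of $R_n$.
\end{proof}

Since $R_n\le n+1$, Propositions \ref{prop:dist} and \ref{prop:transient} give Theorem \ref{thm:LIL}(II) with $c=q/16$ and $C=4$.

\end{document}
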